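\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ord}{\mathrm{ord}}

\title[The critical set in $H^2$ rational approximation]
{The critical set in $H^2$ rational approximation: finiteness and maximal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Optimal $H^2$ model reduction is the approximation of a stable real
rational function of degree $N$ by one of degree $n<N$. We prove that
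this problem always has finitely many critical points, with no
assumption of genericity or of simple poles, and we determine their
maximal number for all $N$ and $n$. For complex coefficients, we show
that a denominator forces finiteness exactly when its roots are simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(s)=P(s)/Q(s)$ be a real rational function in lowest terms with
$\deg P<\deg Q=N$. Assume that $Q$ is \emph{stable}, i.e.\ that all its
roots have negative real part. Such functions form a real analytic
manifold $\Rat_N$ of dimension $2N$. For $1\le n<N$ consider the error
function
\begin{equation}\label{error}
\Rat_n\longrightarrow\RR,\qquad
g\longmapsto \|f-g\|_{2}^2
=\frac1{2\pi}\int_{-\infty}^{\infty}|f(i\omega)-g(i\omega)|^2\,d\omega ,
\end{equation}
and let $\Crit_n(f)$ be the set of its critical points. It contains all
the best approximants of $f$ in $\Rat_n$, and all the locally best ones.
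Minimizing \eqref{error} is a classical problem of approximation theory.
In systems theory it is called optimal $H^2$ model reduction; see e.g.\
\cite{Ba}, \cite{BO}, \cite{BOW}, \cite{GAB}, \cite{ML} and \cite{Wa}.
The function \eqref{error} may have several local minima, and two basic
questions arise. Is $\Crit_n(f)$ always finite? If so, how large can it be?

The case $n=1$ is elementary. For generic $f$ the critical points are
non-degenerate and finite in number, and Baratchart and Olivi computed the
sum of their indices (see \cite{Ba}, \cite{BO}, \cite{BOW}). Hanzon,
Maciejowski and Chou \cite{HMC} treated every $f$ with simple poles in the
case $n=N-1$. They observed that the optimality equations then form a
Gr\"obner basis, which gives at most $2^N-1$ critical points. For other
$n$, the algebraic methods of \cite{AVD}, \cite{Al} and \cite{LAD} look for
the global minimum by listing all the solutions of a multiparameter
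eigenvalue problem, and so they need this list to be finite. To our
knowledge, finiteness has not been proved for arbitrary $f$ and $n$. One
difficulty is that the equations have solutions at infinity when $f$ has a
multiple pole. Another is that the statement is false for approximants with
complex coefficients.

We answer both questions here. Set
\begin{equation}\label{cNn}
c(N,n):=\sum_{j=0}^{n}\binom Nj\binom{N-j-1}{n-j}.
\end{equation}
For instance,
\[
c(N,1)=2N-1,\qquad c(N,2)=2N^2-4N+1,\qquad c(N,N-1)=2^N-1 .
\]

\begin{thm}\label{main}
Let $1\le n<N$.
\begin{enumerate}
\item For every $f\in\Rat_N$ the set $\Crit_n(f)$ is finite, and it has at
most $c(N,n)$ elements.
\item For all $f$ in a non-empty open subset of $\Rat_N$ it has exactly
$c(N,n)$ elements.
\end{enumerate}
\end{thm}

In particular, every $f\in\Rat_N$ has only finitely many best approximants
of each degree. The theorem also holds in discrete time. Indeed,
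\[
F(z)\longmapsto\frac{\sqrt2}{s-1}\,F\Bigl(\frac{s+1}{s-1}\Bigr)
\]
maps the strictly proper real rational functions of degree $n$ with poles
in the unit disc isometrically onto $\Rat_n$. Thus the theorem covers finite
impulse response models, all of whose poles coincide.

Note that $c(N,n)$ arises as a B\'ezout number. Counts of this kind, for
generic or zero-dimensional systems, are familiar in the literature on
multiparameter eigenvalue problems (cf.\ \cite{Al} and \cite{LAD}), and we
claim no novelty for the generic count of complex solutions. The content of
Theorem \ref{main} is that the bound has no exceptions, and that all the
solutions can be real and stable at once. The main step of the proof of (1)
shows that no solution at infinity is a limit of finite solutions. For this
we use a Wronskian, as in the proof of the polynomial $abc$ theorem of
Stothers \cite{St} and Mason \cite{Ma}. Part (2) is proved in Section
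\ref{sec4}. There we also describe exactly which denominators force
finiteness when complex coefficients are allowed (Theorem \ref{complex}).

\section{Preliminary definitions and lemmas}\label{sec2}

For a polynomial $u\in\CC[s]$ we set
\[
u^-(s):=u(-s),\qquad u^*(s):=\overline{u(-\bar s)}.
\]
The first operation is $\CC$-linear, and the two agree on real polynomials.
On the imaginary axis we have $u^*=\bar u$. We write $\ord_\delta u$ for the
order of vanishing of $u$ at $\delta\in\CC$.

\begin{defi}
Let $\KK=\RR$ or $\CC$. We denote by $\Rat_n(\KK)$ the manifold of the
functions $p/q$, where $p,q\in\KK[s]$ are coprime, $q$ is stable and
$\deg p<\deg q=n$. For $f\in\Rat_N(\KK)$ we denote by $\Crit_n(f;\KK)$ the
set of the critical points of $g\mapsto\|f-g\|_2^2$ on $\Rat_n(\KK)$. We
omit $\KK$ when $\KK=\RR$.
\end{defi}

Throughout the paper we fix $1\le n<N$ and set
\[
V:=\{q\in\CC[s]\mid \deg q\le n\},\qquad
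R:=\{r\in\CC[s]\mid \deg r\le N-n-1\}.
\]
We equip both spaces with arbitrary norms $\|\cdot\|$. The next lemma is the
classical interpolation condition of Walsh and of Meier and Luenberger (see
\cite{ML}, \cite{Wa}). We include its short proof, which allows multiple poles.

\begin{lem}\label{walsh}
Let $f=P/Q\in\Rat_N(\KK)$ and $g=p/q\in\Rat_n(\KK)$. Then
$g\in\Crit_n(f;\KK)$ if and only if
\begin{equation}\label{walsheq}
Pq-pQ=(q^*)^2r\qquad\text{for some }r\in R .
\end{equation}
Moreover, a critical point is determined by its denominator.
\end{lem}

\begin{proof}
Normalize $q$ to be monic. The tangent vectors to $\Rat_n(\KK)$ at $g$ are
the functions $(\dot pq-p\dot q)/q^2$ with $\deg\dot p,\deg\dot q<n$. Since
$p$ and $q$ are coprime, these are all the functions $u/q^2$ with
$u\in\KK[s]$ and $\deg u<2n$. For $\KK=\CC$ they form a complex vector
space. For $\KK=\RR$ their Hermitian products with $f-g$ are real. So in
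both cases $g$ is critical if and only if
\[
\int_{-i\infty}^{i\infty}(f-g)\,\frac{u^*}{(q^*)^2}\,ds=0
\qquad\text{for all $u\in\CC[s]$ with }\deg u<2n .
\]
Close the contour in the right half plane. There $f-g$ is holomorphic, and
all the roots of $q^*$ lie there. As $u^*$ runs through all the classes
modulo $(q^*)^2$, the residue theorem shows that the condition holds if and
only if $(f-g)/(q^*)^2$ has no pole at the roots of $q^*$. This means that
$(q^*)^2$ divides $Pq-pQ$. The quotient has degree at most $N+n-1-2n$.

Finally, a critical point $g$ is the orthogonal projection of $f$ to the
space $\{u/q\mid\deg u<n\}$, because this space contains $g$ and lies in the
tangent space. Hence $q$ determines $g$.
\end{proof}

For real coefficients, \eqref{walsheq} has the following complexification.

\begin{defi}
We call a pair $(P,Q)$ of complex polynomials \emph{admissible} if
$\deg Q=N$ and $Q$ is coprime to both $P$ and $Q^-$. For such a pair we set
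\[
\Sigma:=\bigl\{(q,r)\in(V\setminus\{0\})\times R\ \big|\
Q\text{ divides }Pq-(q^-)^2r\bigr\}.
\]
The group $\CC^\times$ acts on $\Sigma$ by $t\cdot(q,r)=(tq,t^{-1}r)$.
\end{defi}

If $P/Q\in\Rat_N$, then $(P,Q)$ is admissible, since $Q$ is stable. In this
case Lemma \ref{walsh} gives an injection
\begin{equation}\label{inj}
\Crit_n(P/Q)\hookrightarrow\Sigma/\CC^\times .
\end{equation}
Note also that $r\ne0$ at each point of $\Sigma$. Otherwise $Q$ would divide
$q$, whereas $\deg q<N$.

For $(q,r)\in V\times R$ we define a polynomial
\[
W(q,r):=(Pq)'\,q^-r-Pq\,\bigl(2(q^-)'r+q^-r'\bigr),
\]
where the prime stands for $d/ds$. It depends linearly on $r$. If $q$ and
$r$ are non-zero, then
\begin{equation}\label{logder}
W(q,r)=P\,q\,q^-\,r\cdot\frac{h'}{h},\qquad\text{where }\
h:=\frac{Pq}{(q^-)^2r}.
\end{equation}

\begin{lem}\label{wronski}
Set $Q_1:=\gcd(Q,Q')$. Then $Q_1$ divides $W(q,r)$ for every
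$(q,r)\in\Sigma$.
\end{lem}

\begin{proof}
Consider the linear operator
$D(u):=u'q^-r-u\bigl(2(q^-)'r+q^-r'\bigr)$. We have $W(q,r)=D(Pq)$ and
$D\bigl((q^-)^2r\bigr)=0$. Writing $Pq-(q^-)^2r=pQ$, we get $W(q,r)=D(pQ)$.
It remains to note that $Q_1$ divides both $pQ$ and $(pQ)'$.
\end{proof}

We need a second expression for the number \eqref{cNn}.

\begin{lem}\label{count}
The number $c(N,n)$ is the coefficient of $x^n$ in
$(1-x)^{-1}(1-2x)^{-(N-n)}$.
\end{lem}

\begin{proof}
The substitution $x=t/(1+2t)$ gives
\[
\operatorname*{Res}_{x=0}\frac{dx}{x^{n+1}(1-x)(1-2x)^{N-n}}
=\operatorname*{Res}_{t=0}\frac{(1+2t)^N\,dt}{t^{n+1}(1+t)} .
\]
Now insert $(1+2t)^N=\sum_j\binom Njt^j(1+t)^{N-j}$.
\end{proof}

Lastly, we recall an existence theorem for zeros.

\begin{lem}[Poincar\'e--Miranda theorem, see \cite{Ku}]\label{miranda}
Let $F_1,\dots,F_n$ be continuous real functions on a box
$\prod_{l=1}^n[\alpha_l,\beta_l]$. Assume that for each $l$ the function
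$F_l$ is positive on one of the two faces $\{x_l=\alpha_l\}$,
$\{x_l=\beta_l\}$ and negative on the other. Then $F_1,\dots,F_n$ have a
common zero in the box.
\end{lem}

\section{Main theorems}\label{sec3}

\begin{thm}\label{bounded}
Let $(P,Q)$ be admissible. Then the function $\|q\|\,\|r\|$ is bounded on
$\Sigma$.
\end{thm}

\begin{proof}
Suppose that it is not. By the action of $\CC^\times$ we find points
$(q_k,r_k)\in\Sigma$ with $\|q_k\|=1$ and $\|r_k\|\to\infty$. After passing
to a subsequence we have
\[
q_k\longrightarrow q\in V\setminus\{0\},\qquad
r_k/\|r_k\|\longrightarrow r\in R\setminus\{0\}.
\]
Among the polynomials of bounded degree, the multiples of a fixed polynomial
form a closed linear subspace. Divide $Pq_k-(q_k^-)^2r_k$ and $W(q_k,r_k)$
by $\|r_k\|$ and pass to the limit. By Lemma \ref{wronski} we obtain
\begin{align}
Q&\ \text{ divides }\ (q^-)^2r,\label{lim1}\\
Q_1&\ \text{ divides }\ W(q,r).\label{lim2}
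\end{align}

Let $\delta$ be a root of $Q$, of multiplicity $\mu$, and set
\[
a:=\ord_\delta\, q^-=\ord_{-\delta}\,q,\qquad
b:=\ord_\delta\, q,\qquad c:=\ord_\delta\, r .
\]
We claim that
\begin{equation}\label{abc}
a+b+c\ge\mu .
\end{equation}
Since $P(\delta)\ne0$, the function $h$ in \eqref{logder} has order $b-2a-c$
at $\delta$.

\medskip
\noindent(\textbf{Case 1}) Suppose that $b\ne2a+c$. Then $h'/h$ has a simple
pole at $\delta$, and \eqref{logder} gives
\[
\ord_\delta W(q,r)=a+b+c-1 .
\]
By \eqref{lim2} this is at least $\ord_\delta Q_1=\mu-1$. So \eqref{abc} holds.

\medskip
\noindent(\textbf{Case 2}) Suppose that $b=2a+c$. By \eqref{lim1} we have
$2a+c\ge\mu$. Hence $b\ge\mu$, and \eqref{abc} holds again.

\medskip
Now sum \eqref{abc} over the distinct roots $\delta$ of $Q$. Since $Q$ and
$Q^-$ are coprime, the points $\pm\delta$ are pairwise distinct. Thus each
root of $q$ is counted at most once, with its multiplicity, and we get
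\[
N\le\deg q+\deg r\le n+(N-n-1)=N-1 .
\]
This contradiction proves the theorem.
\end{proof}

\begin{thm}\label{finite}
Let $(P,Q)$ be admissible. Then $\Sigma$ consists of at most $c(N,n)$ orbits
of $\CC^\times$.
\end{thm}

\begin{proof}
We first show that the number of orbits is finite. Consider the polynomial map
\[
\Sigma\longrightarrow V\otimes R,\qquad(q,r)\longmapsto q\otimes r .
\]
As $q$ and $r$ are non-zero on $\Sigma$, its non-empty fibers are exactly the
orbits. Its image is constructible by Chevalley's theorem and bounded by
Theorem \ref{bounded}. The Euclidean closure of a constructible set equals
its Zariski closure. So the closure of the image is a compact affine
algebraic set, and hence it is finite.

To count the orbits, set $E:=V\oplus(V\otimes V\otimes R)$. Let $\mathcal E$
be the subbundle of the trivial bundle with fiber $E$ over
$\PP(V)\simeq\PP^n$ whose fiber at $[q]$ is
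\[
\{(tq,\ q\otimes q\otimes r)\mid t\in\CC,\ r\in R\}.
\]
Then we have
\[
\mathcal E\simeq\mathcal O(-1)\oplus\mathcal O(-2)^{\oplus(N-n)} .
\]
The bundle $\PP(\mathcal E)$ of the lines in $\mathcal E$ has dimension $N$.
The natural morphism $\PP(\mathcal E)\to\PP(E)$ is injective, because a
non-zero vector $(tq,q\otimes q\otimes r)$ determines $[q]$. So it is
birational onto its image $X$. By the definition of Segre classes
\cite[Sections 3.1 and 3.2]{Fu}, we have
\[
\deg X=\int_{\PP(\mathcal E)}c_1\bigl(\mathcal O(1)\bigr)^N
=\int_{\PP^n}c(\mathcal E)^{-1}
=\int_{\PP^n}\frac1{(1-x)(1-2x)^{N-n}},
\]
where $x$ is the hyperplane class. Thus $\deg X=c(N,n)$ by Lemma \ref{count}.

Define a linear map $L\colon E\to\CC[s]/(Q)$ by
\[
L(u,\ v\otimes w\otimes r):=Pu-v^-w^-r\ \bmod Q,
\]
and set $Z:=X\cap\PP(\ker L)$. The orbits in $\Sigma$ correspond bijectively
to the points of the open subset $\{t\ne0\}$ of $Z$. We have seen that this
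subset is finite, so each of its points is an irreducible component of $Z$.
The refined B\'ezout theorem \cite[Example 12.3.1]{Fu} says that the degrees
of the irreducible components of an intersection of projective varieties add
up to at most the product of the degrees of these varieties. This holds
whatever the dimensions of the components are. Hence $Z$ has at most
$\deg X=c(N,n)$ components.
\end{proof}

Theorem \ref{finite} and the injection \eqref{inj} give Theorem \ref{main}\,(1).
Theorem \ref{finite} also controls the non-real and the unstable solutions of
the optimality equations, which an algebraic solver meets along with the
critical points.

\begin{cor}
For every $P/Q\in\Rat_N$, the equation
\[
P(s)q(s)-p(s)Q(s)=q(-s)^2r(s)
\]
has at most $c(N,n)$ solutions in complex polynomials $p,q,r$ such that $q$
is monic of degree $n$ and $\deg p<n$.
\end{cor}

\begin{proof}
Comparing degrees we see that $r\in R$, so $(q,r)\in\Sigma$. Each orbit
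contains at most one point with $q$ monic, and $(q,r)$ determines $p$.
\end{proof}

\begin{rem}
When $Q$ has a multiple root, condition \eqref{lim1} alone gives no
contradiction. For example, if $Q=(s+1)^N$, then it holds for
$q^-=(s+1)^n$ and $r=(s+1)^{N-n-1}$. So $Z$ does have points with $t=0$.
Theorem \ref{bounded} shows that they are not limits of points with $t\neq0$.
\end{rem}

\section{The extremal case, complex coefficients and examples}\label{sec4}

In this section we first prove Theorem \ref{main}\,(2). We use functions
\begin{equation}\label{markov}
f(s)=\sum_{i=1}^N\frac{\rho_i}{s+\lambda_i},\qquad
0<\lambda_1<\dots<\lambda_N,\quad\rho_i>0 .
\end{equation}
They form an open subset of $\Rat_N$, on which the $\lambda_i$ and $\rho_i$
are coordinates. For positive numbers $a_1,\dots,a_n$ we set
\[
b_{il}:=\prod_{m\ne l}\Bigl(\frac{\lambda_i-a_m}{\lambda_i+a_m}\Bigr)^2\in[0,1],
\qquad
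F_l:=\sqrt{a_l}\,\sum_{i=1}^N\rho_i\,
\frac{\lambda_i-a_l}{(\lambda_i+a_l)^2}\,b_{il}.
\]
The next lemma is a form of the known description of the critical points of
Markov functions by orthogonal polynomials with varying weights
(cf.\ \cite{BSW}).

\begin{lem}\label{orth}
Let $f$ be as in \eqref{markov}. Let $a_1,\dots,a_n$ be distinct positive
numbers such that $F_1=\dots=F_n=0$. Then $\Crit_n(f)$ contains a function
whose poles are $-a_1,\dots,-a_n$.
\end{lem}

\begin{proof}
Set
\[
q(s):=\prod_l(s+a_l),\quad \chi(\lambda):=\prod_l(\lambda-a_l),\quad
\chi_l(\lambda):=\frac{\chi(\lambda)}{\lambda-a_l},\quad
w_i:=\frac{\rho_i}{q(\lambda_i)^2}>0 .
\]
Then $q(-\lambda)=(-1)^n\chi(\lambda)$ and
$F_l=\sqrt{a_l}\sum_iw_i\chi(\lambda_i)\chi_l(\lambda_i)$. The $\chi_l$ form
a basis of the polynomials of degree less than $n$. So our assumption means that
\begin{equation}\label{ortheq}
\sum_iw_i\,\chi(\lambda_i)\,u(\lambda_i)=0\qquad(\deg u<n).
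\end{equation}
It follows that $S(s):=\sum_iw_i\,q(-\lambda_i)/(s+\lambda_i)$ is
$O(s^{-n-1})$ at infinity. Now consider
\[
p(s):=f(s)q(s)-q(-s)^2S(s)=\sum_iw_i\,K(s,\lambda_i),
\]
where
\[
K(s,\lambda):=\frac{q(\lambda)^2q(s)-q(-s)^2q(-\lambda)}{s+\lambda}.
\]
The numerator of $K$ vanishes for $s=-\lambda$, so $K$ is a polynomial. Thus
$p$ is a real polynomial, and its growth at infinity shows that $\deg p<n$.
Writing $f=P/Q$, we get \eqref{walsheq} with $r=QS\in R$.

By Lemma \ref{walsh}, it remains to check that $p$ and $q$ are coprime. We
have $K(-a_l,\lambda)=(-1)^{n-1}q(a_l)^2\chi_l(\lambda)$, and hence
\[
p(-a_l)=(-1)^{n-1}q(a_l)^2\sum_iw_i\chi_l(\lambda_i).
\]
The polynomial $\chi_l\cdot(\chi_l-\chi_l(a_l))$ has the form $\chi u$ with
$\deg u<n$. So \eqref{ortheq} gives
\[
\chi_l(a_l)\sum_iw_i\chi_l(\lambda_i)=\sum_iw_i\chi_l(\lambda_i)^2 .
\]
The right hand side is positive, because $\deg\chi_l<N$. Therefore
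$p(-a_l)\ne0$.
\end{proof}

\begin{thm}\label{sharp}
Let $\lambda_i=T^{2^i}$ and $\rho_i=\sqrt{\lambda_i}$ for $1\le i\le N$. If
$T$ is large enough, then the function \eqref{markov}, and every function
sufficiently close to it in $\Rat_N$, has exactly $c(N,n)$ critical points in
$\Rat_n$. All of them have real and simple poles.
\end{thm}

\begin{proof}
Choose a subset $J\subset\{1,\dots,N\}$ with $j\le n$ elements, and let $I$
be its complement. By a \emph{gap} we mean a pair $(i,i')$ of consecutive
elements $i<i'$ of $I$. Choose a set $G$ of $n-j$ of the $N-j-1$ gaps. There
are $c(N,n)$ choices of $(J,G)$, and we construct a critical point for each.

For $x,y>0$ set
\[
\kappa(x,y):=\min\bigl\{\sqrt{x/y},\sqrt{y/x}\bigr\},\qquad
\theta(x):=\max_{i\in I}\kappa(\lambda_i,x).
\]
Since $\kappa(x,y)\kappa(y,z)\le\kappa(x,z)$, we have
\begin{equation}\label{triangle}
\theta(y)\,\kappa(y,z)\le\theta(z).
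\end{equation}
Moreover, $\theta(\lambda_k)\to0$ as $T\to\infty$ for each $k\in J$. We index
the $n$ unknowns $a_l$ by $J\sqcup G$ and let them range over the box
\begin{align*}
a_k&=\lambda_k(1+\eta_k),&&|\eta_k|\le8N\theta(\lambda_k)&&(k\in J),\\
a_l&=\tau_l\sqrt{\lambda_i\lambda_{i'}},&&\tfrac12\le\tau_l\le2&&(l=(i,i')\in G).
\end{align*}
All the limits below are taken as $T\to\infty$ and are uniform on this box.

The numbers $\log_Ta_l$ tend to $2^k$ for $l=k\in J$, and to
$2^{i-1}+2^{i'-1}$ for $l=(i,i')\in G$. By the uniqueness of binary
expansions these limits are pairwise distinct, and the set of them determines
$(J,G)$. So for large $T$ the $a_l$ are distinct, and different choices of
$(J,G)$ give different sets $\{a_l\}$. We also see that each ratio
$a_l/\lambda_i$ tends to $0$ or to $\infty$, unless $l=i\in J$. Hence
\begin{equation}\label{bone}
b_{il}\longrightarrow1\quad(i\in I),\qquad
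b_{kk}\longrightarrow1\quad(k\in J).
\end{equation}

By our choice of the $\rho_i$ we have
\[
F_l=\sum_{i=1}^N\varphi(\lambda_i/a_l)\,b_{il},\qquad
\varphi(x):=\frac{\sqrt x\,(x-1)}{(x+1)^2}.
\]
Here $|\varphi(\lambda/a)|\le\kappa(\lambda,a)$. Moreover
$\varphi(x)\sim-x^{1/2}$ as $x\to0$, and $\varphi(x)\sim x^{-1/2}$ as
$x\to\infty$. For $k\in J$ and $l\ne k$ we have $b_{kl}\le\eta_k^2$. Hence
\eqref{triangle} gives
\begin{equation}\label{small}
|\varphi(\lambda_k/a_l)|\,b_{kl}
\le64N^2\,\theta(\lambda_k)^2\,\kappa(\lambda_k,a_l)
\le64N^2\,\theta(\lambda_k)\,\theta(a_l)=o\bigl(\theta(a_l)\bigr).
\end{equation}
We now find the sign of $F_l$ on the two faces where $a_l$ is extremal.

\medskip
\noindent(\textbf{Case 1}) Let $l=k\in J$. Then
$\theta(a_k)\sim\theta(\lambda_k)$. By \eqref{bone}, the term of $F_k$ with
$i=k$ equals $-\frac14\eta_k(1+o(1))$. The terms with $i\in I$ have total
absolute value at most $N\theta(a_k)$, and the other terms are covered by
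\eqref{small}. On the faces $\eta_k=\pm8N\theta(\lambda_k)$ we thus have
\[
\bigl|F_k\pm2N\theta(\lambda_k)\bigr|\le(N+o(1))\,\theta(\lambda_k).
\]
So $F_k$ is negative on one of these faces and positive on the other.

\medskip
\noindent(\textbf{Case 2}) Let $l=(i,i')\in G$, and set
$\sigma:=(\lambda_i/\lambda_{i'})^{1/4}$. Then
\[
\kappa(\lambda_i,a_l)=\sigma\tau_l^{-1/2},\qquad
\kappa(\lambda_{i'},a_l)=\sigma\tau_l^{1/2}.
\]
Every other $m\in I$ is smaller than $i$ or larger than $i'$, so that
$\kappa(\lambda_m,a_l)=o(\sigma)$. In particular $\theta(a_l)=O(\sigma)$.
From \eqref{bone} and \eqref{small} we obtain
\[
F_l=\sigma\bigl(\tau_l^{1/2}-\tau_l^{-1/2}+o(1)\bigr).
\]
This is negative for $\tau_l=\frac12$ and positive for $\tau_l=2$.

\medskip
Fix $T$ so large that these sign conditions hold for all $(J,G)$. They are
strict inequalities on finitely many compact sets. So they persist, with the
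same boxes, under a small change of the $\lambda_i$ and $\rho_i$. By Lemmas
\ref{miranda} and \ref{orth}, each box yields a critical point with real
simple poles, and different boxes yield different sets of poles. By Theorem
\ref{main}\,(1) there are no further critical points.
\end{proof}

This finishes the proof of Theorem \ref{main}. We turn to complex
coefficients. There $q^*$ is not a holomorphic function of $q$, and the two
become independent unknowns after complexification. The last step in the
proof of Theorem \ref{bounded}, where $q$ and $q^-$ share $n$ roots between
them, is then lost. The next theorem shows that the answer really changes.

\begin{thm}\label{complex}
For a stable polynomial $Q\in\CC[s]$ of degree $N\ge2$, the following
conditions are equivalent.
\begin{enumerate}
\item The roots of $Q$ are simple.
\item The set $\Crit_n(f;\CC)$ is finite for all $f\in\Rat_N(\CC)$ with
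denominator $Q$ and all $1\le n<N$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $f=P/Q$. Let $\Sigma'$ be the set of the points
$(q,v,r,u)$ of $(V\setminus\{0\})^2\times R^2$ such that
\[
Q\ \text{ divides }\ Pq-v^2r,\qquad Q^*\ \text{ divides }\ P^*v-q^2u .
\]
By Lemma \ref{walsh}, each critical point gives a point $(q,q^*,r,r^*)$ of
$\Sigma'$. As before, $r$ and $u$ are non-zero on $\Sigma'$.

For non-zero $v\in V$ and $r\in R$, the polynomial $v^2r$ has at most $N-1$
distinct roots, so it is not divisible by $Q$. By the compactness of the unit
spheres, its class in $\CC[s]/(Q)$ has norm at least a positive constant
times $\|v\|^2\|r\|$. The same holds for $Q^*$. Thus there is a constant $C$
such that
\[
\|v\|^2\|r\|\le C\|q\|,\qquad\|q\|^2\|u\|\le C\|v\|\qquad\text{on }\Sigma'.
\]
Multiplying these inequalities, we see that the non-zero tensor
$q\otimes v\otimes r\otimes u$ is bounded on $\Sigma'$. As in the proof of
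Theorem \ref{finite}, it takes only finitely many values. Hence only finitely
many $[q]\in\PP(V)$ occur, and (2) follows from Lemma \ref{walsh}.

Conversely, let $\delta$ be a multiple root of $Q$, and write
$Q=(s-\delta)Q_0$. Take $P:=Q_0^*$ and $n:=N-1$. For $a\in\CC$ with
$|a|^2=\frac12$ set
\[
q_a:=Q_0-\bar a\,Q_0^*,\qquad p_a:=\frac a2\cdot\frac{Q_0}{s-\delta}.
\]
Then $p_a$ is a polynomial of degree $n-1$. On the closed right half plane we
have $|Q_0^*|\le|Q_0|$ and $Q_0\neq 0$, and the leading coefficients of $Q_0$
and $Q_0^*$ have the same modulus. So $q_a$ is stable of degree $n$. It does
not vanish at any root of $Q_0$. Hence $p_a/q_a\in\Rat_n(\CC)$. Moreover,
\[
Pq_a-p_aQ=Q_0Q_0^*-\bar a\,(Q_0^*)^2-\frac a2\,Q_0^2
=-\bar a\,(Q_0^*-aQ_0)^2=-\bar a\,(q_a^*)^2 .
\]
By Lemma \ref{walsh}, each $p_a/q_a$ is a critical point. The $q_a$ are
pairwise non-proportional, so these critical points are distinct and (2) fails.
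\end{proof}

The family in this proof comes from the well-known rotational symmetry of the
approximation of a monomial on the unit disc, composed with the inner
function $Q_0^*/Q_0$. Its simplest instance displays the difference between
the real and the complex problem.

\begin{ex}
Let $f=(1-s)/(1+s)^2$ and $n=1$. This is the case $Q_0=s+1$ above. So
$\Crit_1(f;\CC)$ contains a circle of functions, whose poles are
\[
-\frac{1-\bar a}{1+\bar a}\qquad\bigl(|a|^2=\tfrac12\bigr).
\]
On the other hand, by Lemma \ref{walsh} a real function $\gamma/(s+\alpha)$
is critical if and only if it agrees with $f$ to first order at $s=\alpha$.
Eliminating $\gamma$ gives $f(\alpha)+2\alpha f'(\alpha)=0$, that is,
$\alpha^2-6\alpha+1=0$. Hence $\Crit_1(f)$ has exactly two elements, with
poles $-3\pm2\sqrt2$. They correspond to $a=\pm1/\sqrt2$.
\end{ex}

\begin{ex}
Let $N=3$ and $n=2$, and take $f$ as in Theorem \ref{sharp}. The poles of $f$
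are $-T^2$, $-T^4$ and $-T^8$. Up to bounded factors, the poles of the
$c(3,2)=7$ critical points have the absolute values
\[
\{T^2,T^4\},\ \{T^2,T^8\},\ \{T^4,T^8\};\qquad
\{T^2,T^6\},\ \{T^4,T^5\},\ \{T^3,T^8\};\qquad\{T^3,T^6\}.
\]
The three groups correspond to $j=2,1,0$.
\end{ex}

\end{document}
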